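\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{r}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Zero-two law on sets of times]{Zero-two law for cosine families on sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cosine family $C$ in a Banach algebra is norm continuous as soon as $\sup_{t\in E}\|C(t)-I\|<2$ for one set $E$ of positive measure. No regularity of $C$ is assumed. In particular, a strongly continuous cosine family with unbounded generator satisfies $\|C(t)-I\|\geq2$ for almost every $t$. We further determine the optimal constant in the zero-two law along every set of times accumulating at zero, for strongly continuous, for locally bounded and for general cosine families. Along the Cantor set this constant is $3/2$. Additionally, we obtain a sharp density version of the law on the whole time axis.
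\end{abstract}

\maketitle

\section{Introduction}

Let $(C(t))_{t\in\R}$ be a cosine family of bounded operators on a Banach space or, more generally, of elements of a unital Banach algebra. The \emph{zero-two law} states that
\begin{equation}\label{eq:law}
\limsup_{t\to0}\|C(t)-I\|<2\quad\text{implies}\quad\lim_{t\to0}\|C(t)-I\|=0 .
\end{equation}
When the conclusion holds, we call $C$ \emph{norm continuous}. For a strongly continuous family this means that the generator is bounded.

Arendt \cite{Arendt} proved \eqref{eq:law} with $3/2$ in place of $2$, and Fackler \cite{Fackler} reached the constant $2$ for strongly continuous families on UMD spaces. Schwenninger and Zwart \cite{SZ} proved the law for strongly continuous families on every Banach space. Strong continuity was then removed by Chojnacki \cite{Chojnacki} and by Esterle \cite{EsterleShort}. The constant cannot be increased, as is shown by the families
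\begin{equation}\label{eq:diag}
C(t)=\operatorname{diag}\big(\cos(\xi_1t),\cos(\xi_2t),\dots\big)\quad\text{on }\ell^2,\qquad \xi_n\to\infty .
\end{equation}

All these results need the estimate at \emph{every} small time. In this paper we ask at which times it is really needed. Our first answer is that any set of positive measure suffices, wherever it is located.

\begin{Theorem}\label{thm:A}
Let $C$ be a cosine family in a unital Banach algebra. Let $E\subset\R$ be measurable with positive measure, or non-meagre with the Baire property. Then
\[
\sup_{t\in E}\|C(t)-I\|<2
\]
implies that $\lim_{t\to0}\|C(t)-I\|=0$. In particular, if $C$ is strongly continuous and its generator is unbounded, then $\|C(t)-I\|\geq2$ for almost every $t\in\R$.
\end{Theorem}

For strongly continuous \emph{groups} there are related spectral criteria, due to Latrach, Paoli and Simonnet \cite{LPS} for Baire category and to Tomasi \cite{Tomasi} for Haar measure. They do not apply here, since a cosine family need not come from a group.

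On a null set the best constant may be smaller than $2$. To find it we compare $C$ with three elementary cosine families. The first is \eqref{eq:diag}. The second is $\Re\chi(t)$, where $\chi$ is a \emph{character}, i.e.\ a homomorphism from $\R$ to the unit circle $\T$, not necessarily continuous. The third is $I+q(t)N$, where $N$ is a $2\times2$ matrix with $N^2=0$ and $\|N\|=1$, and $q:\R\to\R$ is \emph{quadratic}, i.e.
\begin{equation}\label{eq:quad}
q(s+t)+q(s-t)=2q(s)+2q(t),\qquad s,t\in\R .
\end{equation}
The next theorem shows that these three families account for every failure of the law at the origin.

\begin{Theorem}\label{thm:B}
Let $C$ be a cosine family which is not norm continuous.
\begin{enumerate}
\item If $C$ is strongly continuous, then there is a sequence $\xi_n\to\infty$ with
\[
\|C(t)-I\|\geq\sup_n\big(1-\cos(\xi_nt)\big)\qquad\text{for all }t\in\R.
\]
\item If $C$ is locally bounded, then there is a discontinuous character $\chi$ with
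\[
\|C(t)-I\|\geq1-\Re\chi(t)\qquad\text{for all }t\in\R.
\]
\item In general, either the conclusion of item 2 holds, or there are a discontinuous quadratic function $q$ and $\delta>0$ with
\[
\|C(t)-I\|\geq\min\{|q(t)|,2\}\qquad\text{for all }|t|\leq\delta.
\]
\end{enumerate}
In items 1 and 2 the norm may be replaced by the spectral radius.
\end{Theorem}

In each of the three classes, this gives the optimal constant when the $\limsup$ in \eqref{eq:law} is taken along an arbitrary set, see Theorem \ref{thm:const}. For instance, a strongly continuous family has a bounded generator once $\limsup_{n}\|C(1/n)-I\|<2$. For general families, Arendt's law with the constant $3/2$ survives when $t$ is restricted to the Cantor set, and there $3/2$ is optimal. Item 3 is a local statement, and it is false without the restriction $|t|\leq\delta$, see Remark \ref{rem:local}. Accordingly, for families that are not locally bounded we treat null sets only near the origin.

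There is also a law on the whole time axis: $\sup_{t}\|C(t)-I\|<2$ forces $C(t)=I$ for all $t$, see \cite{SZ,Chojnacki,EsterleBounded}. In \cite{SZinfty} the supremum is weakened to the $\limsup$ at infinity. We show that, for $0\le\theta<\pi$, it suffices to have $\|C(t)-I\|\leq1-\cos\theta$ on a set of upper density greater than $\theta/\pi$. This threshold is sharp.

Section \ref{sec:2} deals with general cosine families and contains the proofs of Theorem \ref{thm:A} and of items 2 and 3 of Theorem \ref{thm:B}. In Section \ref{sec:3} we prove item 1 and compute the optimal constants. The density law is proved in Section \ref{sec:4}. Spaces and algebras are complex and complete; for the norm statements this is no restriction, as one can complexify and complete. We write $\sigma(A)$, $\rho(A)$ and $\spr(A)$ for the spectrum, the resolvent set and the spectral radius, and $R(\mu,A)=(\mu I-A)^{-1}$. The continuous characters are denoted by $e_\xi(t)=e^{i\xi t}$, $\xi\in\R$.

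\section{The zero-two law on sets of positive measure}\label{sec:2}

We begin with the basic notions.

\begin{definition}
Let $\B$ be a Banach algebra with unit $I$. A map $C:\R\to\B$ is a \emph{cosine family} if $C(0)=I$ and
\begin{equation}\label{eq:dA}
C(s+t)+C(s-t)=2C(s)C(t),\qquad s,t\in\R .
\end{equation}
It is \emph{locally bounded} if it is bounded on bounded sets.
\end{definition}

By \eqref{eq:dA}, $C$ is even, its values commute, and $C(2t)=2C(t)^2-I$. Hence $C$ is locally bounded if it is bounded near $0$. Passing to the closed subalgebra generated by $C$ changes neither norms nor spectral radii, so in this section we assume that $\B$ is commutative.

A map $a:\R\to\B$ is called quadratic if it satisfies \eqref{eq:quad}. By the classical argument of Jordan and von Neumann, $b(s,t)=\frac14(a(s+t)-a(s-t))$ is then symmetric and $\Q$-bilinear, and $a(t)=b(t,t)$. In particular, a continuous quadratic map satisfies $a(t)=t^2a(1)$.

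We use the functions
\[
F(w)=\sum_{n=0}^\infty\frac{(-w)^n}{(2n)!},\quad w\in\mathbb C,\qquad\quad G(z)=4\arcsin^2\sqrt{z/2},\quad|z|<2 .
\]
Thus $F(\zeta^2)=\cos\zeta$, $F(4w)=2F(w)^2-1$ and $F(G(z))=1-z$. The function $G$ is holomorphic, $G(0)=0$, and its Taylor coefficients are non-negative because those of $\arcsin$ are. We also need the identity
\begin{equation}\label{eq:mod}
|1-\cos(u+iv)|=\cosh v-\cos u,\qquad u,v\in\R .
\end{equation}

The first lemma uses positivity of Taylor coefficients in the way Esterle \cite{EsterleShort} uses it for $1-\sqrt{1-z}$.

\begin{lemma}\label{le:inv}
Let $x\in\B$ satisfy $\sigma(x)\subset\{\zeta^2:|\Re\zeta|\leq\pi\}$ and $\spr(I-F(x))<2$. Then $x=G(I-F(x))$. If moreover $\|I-F(x)\|=1-\cos\theta$ with $0\leq\theta<\pi$, then
\[
\|x\|\leq\theta^2\leq\tfrac{\pi^2}{2}\|I-F(x)\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mod}, the open set $\Omega=\{\zeta:|\Re\zeta|<\pi,\ |1-\cos\zeta|<2\}$ is star-shaped with respect to $0$. The identity $G(1-\cos\zeta)=\zeta^2$ holds near $0$, hence on $\Omega$. So $G(1-F(w))=w$ on the open set $\{\zeta^2:\zeta\in\Omega\}$. This set contains $\sigma(x)$, because $|1-\cos\zeta|\geq2$ when $|\Re\zeta|=\pi$. The holomorphic functional calculus gives $x=G(I-F(x))$. Finally, $\|x\|\leq G(1-\cos\theta)=\theta^2$ by positivity of the coefficients, and $1-\cos\theta=2\sin^2(\theta/2)\geq2\theta^2/\pi^2$.
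\end{proof}

With a cosine family $C$ we associate the set
\[
\Gamma(C)=\{\chi\text{ character}:\ 1-\Re\chi(t)\leq\spr(C(t)-I)\text{ for all }t\in\R\}.
\]
If it contains no discontinuous character, then $C$ has a very special form.

\begin{lemma}\label{le:structure}
Assume that every character in $\Gamma(C)$ is continuous. Then there are a quadratic map $a:\R\to\B$ and $L>0$ such that
\begin{enumerate}
\item $C(t)=F(a(t))$ for all $t\in\R$;
\item for every non-zero multiplicative linear functional $\varphi$ on $\B$ there is $\zeta_\varphi\in\mathbb C$ with $|\zeta_\varphi|\leq L$ and $\varphi(a(t))=\zeta_\varphi^2t^2$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} By Kannappan's theorem \cite{Kannappan}, every complex-valued cosine family has the form $\frac12(m(t)+m(t)^{-1})$ with a homomorphism $m:\R\to\mathbb C\setminus\{0\}$. We apply this to $\varphi\circ C$ and write $m=e^f\chi$, where $f:\R\to\R$ is additive and $\chi$ is a character. By \eqref{eq:mod},
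\[
\spr(C(t)-I)\geq|\varphi(C(t))-1|=(\cosh f(t)-1)+(1-\Re\chi(t)).
\]
Since $\cosh y-1\geq1-\cos y$ for real $y$, both $\chi$ and $e^{if}$ belong to $\Gamma(C)$. Hence $\chi=e_\xi$ and $e^{if}=e_\eta$ for some $\xi,\eta\in\R$. The additive function $f(t)-\eta t$ takes values in $2\pi\Z$, so it vanishes. Therefore $\varphi(C(t))=\cos(\zeta_\varphi t)$ with $\zeta_\varphi=\xi-i\eta$.

\emph{Step 2.} We claim that $\Xi=\{\xi:e_\xi\in\Gamma(C)\}$ is bounded. This is a special case of a theorem of Glicksberg \cite{Glicksberg}, and we give a direct argument. If the symmetric set $\Xi$ is unbounded, it contains positive numbers $\xi_k$ with $\xi_{k+1}\geq(k+1)\xi_k$. Fix $n$ and put $s_{n-1}=0$. For $k\geq n$ choose $s_k$ with $|s_k-s_{k-1}|\leq\pi/\xi_k$ and $e^{i\xi_ks_k}=-1$. The limit $t_n=\lim_ks_k$ satisfies
\[
|t_n|\leq\pi\sum_{j\geq n}\xi_j^{-1},\qquad\xi_k|t_n-s_k|\leq\pi\xi_k\sum_{j>k}\xi_j^{-1}\to0\quad(k\to\infty).
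\]
Thus $t_n\to0$, and $\lim_ke_{\xi_k}(t_n)=-1$ for every $n$. By Tychonoff's theorem, $\Gamma(C)$ is compact for pointwise convergence, so $(e_{\xi_k})$ has a cluster point $\chi\in\Gamma(C)$. Then $\chi(t_n)=-1$ for all $n$, and $\chi$ is discontinuous. This contradiction proves the claim. By Step 1, there is $L>0$ with $|\zeta_\varphi|\leq L$ for all $\varphi$.

\emph{Step 3.} For $|t|\leq1/L$ we have $\spr(I-C(t))\leq\cosh1-1<2$, and we define $a(t)=G(I-C(t))$. Then $F(a(t))=C(t)$ and $\varphi(a(t))=\zeta_\varphi^2t^2$. The element $x=4a(t/2)$ has its spectrum in the closed unit disc, and $F(x)=2C(t/2)^2-I=C(t)$. Lemma \ref{le:inv} yields $4a(t/2)=a(t)$. We can therefore extend $a$ to $\R$ by $a(t)=4^ka(2^{-k}t)$, with $k$ large. Item 2 is then clear, and item 1 follows from the duplication formulas for $F$ and $C$.

It remains to show that $a$ is quadratic. Put $D=I-C$. For fixed $t$,
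\[
D(2^{-k}t)=I-F(4^{-k}a(t))=\tfrac12\,4^{-k}a(t)+O(16^{-k})\qquad(k\to\infty).
\]
Equation \eqref{eq:dA} reads $D(s+t)+D(s-t)=2D(s)+2D(t)-2D(s)D(t)$. Replacing $(s,t)$ by $(2^{-k}s,2^{-k}t)$, multiplying by $2\cdot4^k$ and letting $k\to\infty$, we obtain \eqref{eq:quad} for $a$.
\end{proof}

Next we show that local boundedness makes $a$ continuous. For group representations, results of this kind are due to Esterle \cite{EsterleGroups}.

\begin{lemma}\label{le:locbdd}
If, in the situation of Lemma \ref{le:structure}, $C$ is locally bounded, then $a(t)=t^2a(1)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
We use the following fact of Gelfand type, cf.\ \cite[Theorem 2.3]{EsterleBounded}:
\begin{equation}\label{eq:gelfand}
\spr(x)=0\ \text{ and }\ \sup_{y\in\R}\|F(y^2x)\|<\infty\quad\text{imply}\quad x=0 .
\end{equation}
Indeed, $z\mapsto F(z^2x)$ is then entire, of exponential type zero and bounded on $\R$. By the Phragm\'en--Lindel\"of principle it is constant.

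Let $M=\sup_{|s|\leq1}\|C(s)\|$ and let $b$ be the $\Q$-bilinear form of $a$. Fix $t$ and put
\[
u=a(t)-2t\,b(t,1)+t^2a(1),\qquad v=b(t,1)-t\,a(1).
\]
Since $\varphi(b(s,t))=\zeta_\varphi^2st$ for every $\varphi$, we have $\spr(u)=\spr(v)=0$. Let $h>0$ be such that $p=t-h$ is rational. Then
\[
a(h)=a(t)-2p\,b(t,1)+p^2a(1)=u+2hv+h^2a(1).
\]
For rational $y$ we have $F(y^2a(h))=C(yh)$. By continuity in $y$ it follows that
\begin{equation}\label{eq:yh}
\big\|F\big(y^2(u+2hv+h^2a(1))\big)\big\|\leq M\qquad\text{for all real }|y|\leq1/h .
\end{equation}
Letting $h\to0$ with $y$ fixed, we obtain $u=0$ from \eqref{eq:gelfand}. Now we take $y=z/\sqrt h$ in \eqref{eq:yh}, with $z\in\R$ fixed, and let $h\to0$ again. This gives $\|F(2z^2v)\|\leq M$, so $v=0$. The equations $u=v=0$ imply $a(t)=t^2a(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, items 2 and 3]
If $\Gamma(C)$ contains a discontinuous character, we are done. Otherwise $C(t)=F(a(t))$ as in Lemma \ref{le:structure}. Since $C$ is not norm continuous, $a(t_0)\neq t_0^2a(1)$ for some $t_0$. By Lemma \ref{le:locbdd} this cannot happen when $C$ is locally bounded, which proves item 2.

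In the general case, choose a linear functional $\ell$ on $\B$ with $\|\ell\|=1$ and $\Re\ell(a(t_0)-t_0^2a(1))\neq0$. The function $q(t)=2\pi^{-2}\Re\ell(a(t))$ is quadratic, and it is discontinuous because $q(t_0)\neq t_0^2q(1)$. If $|t|\leq\pi/L$ and $\|C(t)-I\|<2$, then Lemma \ref{le:inv} applies to $x=a(t)$ and gives $|q(t)|\leq\|C(t)-I\|$.
\end{proof}

The sets in Theorem \ref{thm:A} enter only through the following property.

\begin{definition}
A set $E\subset\R$ is \emph{rich} if for every $n\in\mathbb N$ there is $\delta>0$ such that, for each $|s|<\delta$, the set $E$ contains a progression $x,x+s,\dots,x+ns$.
\end{definition}

Sets of positive measure are rich, by Steinhaus' argument: we may assume that the measure $|E|$ is finite, and then $|E\setminus(E-js)|\to0$ as $s\to0$ for each $j$. A non-meagre set with the Baire property is comeagre in some interval, so it is rich too.

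We also need a classical property of characters, cf.\ \cite[Proposition 3.1]{EsterleBounded}.

\begin{lemma}\label{le:char}
If $\chi$ is a discontinuous character, then every point of $\T$ is a cluster value of $\chi(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
The cluster values form a closed subgroup $H\neq\{1\}$ of $\T$. If $t_k\to0$ and $\chi(t_k)\to z$, then any cluster value of $\chi(t_k/n)$ is an $n$-th root of $z$ in $H$. So $H$ is divisible and hence infinite. Thus $H=\T$.
\end{proof}

We can now prove a more precise form of Theorem \ref{thm:A}.

\begin{Theorem}\label{thm:main}
For a cosine family $C$ in $\B$ the following are equivalent.
\begin{enumerate}
\item $\sup_{t\in E}\|C(t)-I\|<2$ for some rich set $E$.
\item $\sup_{t\in E}\|C(t)\|<\infty$ and $\sup_{t\in E}\spr(C(t)-I)<2$ for some rich set $E$.
\item $C$ is norm continuous.
\item $C(t)=F(-t^2A)$ for some $A\in\B$ and all $t\in\R$.
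\end{enumerate}
In this case, with $\alpha=\|A\|^{1/2}$,
\begin{equation}\label{eq:rate}
1-\cos(\alpha t)\leq\|C(t)-I\|\leq\cosh(\alpha t)-1\qquad\text{whenever }\alpha|t|\leq\pi .
\end{equation}
\end{Theorem}

\begin{proof}
The implications $4\Rightarrow3\Rightarrow1\Rightarrow2$ are clear. Assume item 2. By \eqref{eq:dA},
\[
C(2s)=2C(x)C(x+2s)-2C(x+s)^2+I .
\]
For small $s$ we can choose $x$ with $x,x+s,x+2s\in E$. Hence $C$ is locally bounded.

Suppose that $\chi\in\Gamma(C)$ is discontinuous, and fix $n\geq2$. By Lemma \ref{le:char} there are $s_k\to0$ with $\chi(s_k)\to e^{2\pi i/n}$. For large $k$, the set $E$ contains a progression $x_k+js_k$, $0\leq j<n$. One of the points $\chi(x_k)\chi(s_k)^j$ has angular distance at most $\pi/n+o(1)$ from $-1$. Therefore
\[
\sup_{t\in E}\spr(C(t)-I)\geq1+\cos(\pi/n).
\]
For large $n$ this contradicts item 2. So Lemmas \ref{le:structure} and \ref{le:locbdd} apply, and item 4 holds with $A=-a(1)$.

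The upper bound in \eqref{eq:rate} follows from the power series. For the lower bound we may assume that $\|C(t)-I\|=1-\cos\theta$ with $0\leq\theta<\pi$. Lemma \ref{le:inv} with $x=-t^2A$ gives $\alpha|t|\leq\theta$, as required.
\end{proof}

Both bounds in \eqref{eq:rate} are attained by scalar families.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is contained in Theorem \ref{thm:main}. If $C$ is strongly continuous, then the sets $\{t:\|C(t)-I\|\leq2-1/n\}$ are closed. If the generator is unbounded, each of them is null by the first assertion.
\end{proof}

\begin{remark}
The exceptional null set can have Hausdorff dimension one. Take $\xi_n=2\pi\,2^{n^2}$ in \eqref{eq:diag}. Then $\|C(t)-I\|\leq1$ for all $t\in[0,1]$ whose binary digits in the places $n^2+1$ and $n^2+2$, $n\geq1$, vanish, and these places have density zero.

For general families the supremum in Theorem \ref{thm:A} cannot be replaced by a pointwise strict inequality. If $f:\R\to\Q$ is additive and non-zero, then $c(t)=\cos(2\pi\sqrt2f(t))$ is discontinuous, although $|c(t)-1|<2$ for every $t$.
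\end{remark}

\section{Optimal laws at the origin}\label{sec:3}

We first turn to a strongly continuous cosine family $C$ on a Banach space $X$, with generator $A$. The operator $A$ is closed and densely defined, and it is bounded if and only if $C$ is norm continuous \cite[Section 3.14]{ABHN}. Put
\[
\nu(\lambda)=\|\lambda R(\lambda^2,A)\|\quad\text{if }\lambda^2\in\rho(A),\qquad\nu(\lambda)=\infty\quad\text{otherwise}.
\]
We use two estimates from \cite[Lemmas 2.3 and 2.4]{SZ}, which rest on work of Fattorini and Nagy. First, $C$ is locally bounded and there are $M\geq1$, $\omega\geq0$ such that
\begin{equation}\label{eq:res1}
\nu(\lambda)\leq\frac{M}{|\Re\lambda|-\omega}\qquad\text{for }|\Re\lambda|>\omega .
\end{equation}
Secondly, if $\lambda\neq0$ and $\cosh(\lambda t)\in\rho(C(t))$, then $\lambda^2\in\rho(A)$ and
\begin{equation}\label{eq:res2}
\nu(\lambda)\leq2|t|e^{|t\Re\lambda|}\sup_{|s|\leq|t|}\|C(s)\|\cdot\|R(\cosh(\lambda t),C(t))\| .
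\end{equation}
The next lemma is a variant of the removable singularity argument in \cite{SZ}.

\begin{lemma}\label{le:blowup}
If $A$ is unbounded, then there are $\lambda_n=\eta_n+i\xi_n$ with $|\eta_n|\leq\omega+1$, $\xi_n\to+\infty$ and $\nu(\lambda_n)\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Since $\nu$ is even, \eqref{eq:res1} shows that $\nu$ is bounded outside a disc. So $R(\mu,A)$ exists for large $|\mu|$ and is $O(|\mu|^{-1/2})$. It is therefore holomorphic at infinity and vanishes there, and $\mu R(\mu,A)$ converges in norm to some operator $P$ as $\mu\to\infty$. For $x\in D(A)$ we have $\mu R(\mu,A)x-x=R(\mu,A)Ax\to0$, so $P=I$. Hence $R(\mu,A)$ has a bounded inverse for large $\mu$, and $A$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, item 1]
Suppose first that $\sigma(A)$ is unbounded. By \eqref{eq:res1}, there are $\lambda_n=\eta_n+i\xi_n$ with $\lambda_n^2\in\sigma(A)$ and $\xi_n\to+\infty$. By \eqref{eq:res2}, $\cosh(\lambda_nt)\in\sigma(C(t))$ for all $t$, and \eqref{eq:mod} gives
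\[
\spr(C(t)-I)\geq\cosh(\eta_nt)-\cos(\xi_nt)\geq1-\cos(\xi_nt).
\]

Now suppose that $\sigma(A)$ is bounded. We show that $\spr(C(t)-I)\geq2$ for every $t\neq0$, so that any sequence $\xi_n\to\infty$ will do. Assume that $\spr(C(t)-I)<2$ for some $t>0$, and consider the rectangles
\[
Q_k=\{\lambda:\ |\Re\lambda|\leq\omega+1,\ (2k-1)\pi\leq t\Im\lambda\leq(2k+1)\pi\},\qquad k\in\mathbb N .
\]
On their horizontal sides, $\cosh(\lambda t)$ lies in the interval $[-\cosh((\omega+1)t),-1]$, which is a compact subset of $\rho(C(t))$. By \eqref{eq:res2}, $\nu$ is bounded on these sides, uniformly in $k$. On the vertical sides $\nu\leq M$ by \eqref{eq:res1}. For large $k$ the function $\lambda R(\lambda^2,A)$ is holomorphic near $Q_k$. By the maximum principle, $\nu$ is bounded on the union of these $Q_k$. This contradicts Lemma \ref{le:blowup}.
\end{proof}

The same estimates give a spectral form of Theorem \ref{thm:A}, which is a cosine counterpart of the results in \cite{LPS,Tomasi}.

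\begin{Theorem}\label{thm:ellipse}
Let $C$ be strongly continuous with unbounded generator. Then there are $\eta\in\R$ and a meagre null set $Z$ such that
\[
\{\cosh(\eta t+i\theta):\theta\in\R\}\subset\sigma(C(t))\qquad\text{for all }t\notin Z .
\]
For these $t$, every polynomial $p$ satisfies $\|p(C(t))\|\geq\max_{[-1,1]}|p|$.
\end{Theorem}

\begin{proof}
Take $\lambda_n$ from Lemma \ref{le:blowup}. We may assume that $\eta_n\to\eta$. For an open arc $J\subset\T$ and $m\in\mathbb N$, the set $Z_{J,m}=\{t:e^{i\xi_nt}\notin J\text{ for all }n\geq m\}$ is closed. Let $\psi$ be a continuous function on $\T$ with mean $1$ and support in $J$. Approximating $\psi$ by trigonometric polynomials and using the Riemann--Lebesgue lemma, we find for every bounded measurable $B\subset Z_{J,m}$ that
\[
0=\lim_{n\to\infty}\int_B\psi(e^{i\xi_nt})\,dt=|B| .
\]
So $Z_{J,m}$ is null and nowhere dense. Let $Z$ be the union of these sets over all $m$ and a countable base of arcs $J$. If $t\notin Z$ and $\theta\in\R$, then $\cosh(\lambda_nt)\to\cosh(\eta t+i\theta)$ along a subsequence. Were this limit in $\rho(C(t))$, then $\nu(\lambda_n)$ would stay bounded along the subsequence by \eqref{eq:res2}. This proves the inclusion. The set on its left is either $[-1,1]$ or an ellipse around $[-1,1]$, so the last assertion follows from the maximum principle.
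\end{proof}

Now let $E\subset(0,\infty)$ accumulate at $0$, and put $E_\delta=E\cap(0,\delta)$. For a class of cosine families, the \emph{optimal constant along $E$} is the largest $\kappa\geq0$ such that, within this class,
\[
\limsup_{t\to0,\ t\in E}\|C(t)-I\|<\kappa\quad\text{implies}\quad\lim_{t\to0}\|C(t)-I\|=0 .
\]
We denote it by $\kappa_{\rm sc}(E)$, $\kappa_{\rm lb}(E)$ and $\kappa_{\rm all}(E)$ for strongly continuous, locally bounded and arbitrary families, respectively. Clearly $\kappa_{\rm all}(E)\leq\kappa_{\rm lb}(E)\leq\kappa_{\rm sc}(E)\leq2$.

\begin{Theorem}\label{thm:const}
For every such set $E$,
\begin{align}
\kappa_{\rm sc}(E)&=\inf_{\delta>0}\ \liminf_{\xi\to\infty}\ \sup_{t\in E_\delta}\big(1-\cos(\xi t)\big),\label{eq:ksc}\\
\kappa_{\rm lb}(E)&=\inf_{\chi}\ \limsup_{t\to0,\ t\in E}\big(1-\Re\chi(t)\big),\label{eq:klb}
\end{align}
where $\chi$ runs through the discontinuous characters. If some discontinuous quadratic function is bounded on some $E_\delta$, then $\kappa_{\rm all}(E)=0$. Otherwise $\kappa_{\rm all}(E)=\kappa_{\rm lb}(E)$.
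\end{Theorem}

\begin{proof}
The optimal constant is the infimum of $\inf_\delta\sup_{t\in E_\delta}\|C(t)-I\|$ over all families in the class that are not norm continuous. Thus items 1 and 2 of Theorem \ref{thm:B} give ``$\geq$'' in \eqref{eq:ksc} and \eqref{eq:klb}. For ``$\leq$'' in \eqref{eq:ksc}, fix $\delta$ and use \eqref{eq:diag} with a tail of a sequence realising the $\liminf$. For ``$\leq$'' in \eqref{eq:klb}, use the families $\Re\chi$.

Suppose that a discontinuous quadratic function $q$ is bounded on $E_\delta$. By Theorem \ref{thm:main}, the cosine families $I+\varepsilon q(t)N$, $\varepsilon>0$, are not norm continuous. Letting $\varepsilon\to0$ gives $\kappa_{\rm all}(E)=0$. If there is no such $q$, then the second alternative in item 3 of Theorem \ref{thm:B} forces $\sup_{t\in E_\delta}\|C(t)-I\|\geq2$ for every $\delta$. Hence $\kappa_{\rm all}(E)=\kappa_{\rm lb}(E)$.
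\end{proof}

In particular, the optimal constant for all Banach algebras is the same as for $2\times2$ matrices.

\subsection{Examples}

We evaluate these formulas for sequences and for the Cantor set.

\begin{corollary}\label{cor:seq}
Let $t_n\downarrow0$ and $\limsup_nt_n/t_{n+1}\leq b<\infty$. If $C$ is strongly continuous and
\[
\limsup_{n\to\infty}\|C(t_n)-I\|<1-\cos\frac{2\pi}{b+1},
\]
then the generator of $C$ is bounded. The constant is optimal for $b=1$, where it equals $2$, and for $t_n=b^{-n}$ with an integer $b\geq2$.
\end{corollary}

\begin{proof}
Fix $c>b$. For large $\xi$, let $n$ be the last index with $\xi t_n\geq2\pi/(c+1)$. Then $n\to\infty$ as $\xi\to\infty$, so eventually
\[
\xi t_n\leq c\,\xi t_{n+1}\leq2\pi-\frac{2\pi}{c+1}.
\]
Hence $1-\cos(\xi t_n)\geq1-\cos\frac{2\pi}{c+1}$. Now apply \eqref{eq:ksc} and let $c\to b$. For an integer $b\geq2$ take $\xi=2\pi b^k/(b+1)$, $k\in\mathbb N$. Since $b\equiv-1\pmod{b+1}$, every $\xi b^{-n}$ lies within $2\pi/(b+1)$ of $2\pi\Z$. By \eqref{eq:ksc} the constant is optimal.
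\end{proof}

\begin{corollary}\label{cor:cantor}
Let $K$ be the middle-thirds Cantor set. Every cosine family with
\[
\limsup_{t\to0,\ t\in K}\|C(t)-I\|<\frac32
\]
is norm continuous. The constant is optimal, even for strongly continuous families.
\end{corollary}

\begin{proof}
Since $3^kK\subset K+\Z$ and $K$ misses $(\frac13,\frac23)$, we have $1-\cos(2\pi3^kt)\leq\frac32$ on $K$. So \eqref{eq:diag} with $\xi_k=2\pi3^k$ shows optimality.

For the law itself we use Theorem \ref{thm:const}. As $3^{-n}K\subset K$, after rescaling it suffices to show that a quadratic function bounded on $K$ is continuous, and that a character with $\sup_K(1-\Re\chi)<\frac32$ is continuous. The points of $K$ are $x_S=\sum_{n\in S}2\cdot3^{-n}$ with $S\subset\{1,2,\dots\}$. We have $x_{S+1}=x_S/3$, and $x_{S\cup T}=x_S+x_T$ for disjoint $S$ and $T$. Moreover, $K+K=[0,2]$.

\emph{Quadratic functions.} Let $|q|\leq M$ on $K$, and let $b$ be the $\Q$-bilinear form of $q$. For disjoint $S,T$ we have $|b(x_S,x_T)|\leq3M/2$. If each of $S$ and $T$ consists of integers of one parity, then $S$ is disjoint from $T$ or from $T+1$, so $|b(x_S,x_T)|\leq9M/2$. Splitting arbitrary sets by parity, we see that $b$ is bounded on $K\times K$. Hence $q$ is bounded on $[0,2]$. Item 2 of Theorem \ref{thm:main}, applied to $I+q(t)N$, shows that $q$ is continuous.

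\emph{Characters.} Write $\chi(x_S)=e^{2\pi i\theta(S)}$ with $|\theta(S)|\leq\beta<\frac13$. For disjoint $S,T$, the integer $\theta(S\cup T)-\theta(S)-\theta(T)$ has modulus less than $1$. So $\theta$ is finitely additive. For $S\subset\{2,3,\dots\}$ put
\[
k(S)=3\theta(S)-\theta(S-1).
\]
Then $k$ is finitely additive with values in $\{-1,0,1\}$. Consequently $k$ cannot be non-zero on three pairwise disjoint sets. Choose $m\geq2$ with $\frac13-3^{-m}>\beta$. If $\min S>m$, then
\[
\theta(S)=\sum_{j=0}^{m-1}3^{-j-1}k(S-j)+3^{-m}\theta(S-m).
\]
Thus $k(S)\neq0$ implies that $k(S-j)\neq0$ for some $1\leq j<m$.

Suppose that $k(S)\neq0$ for some $S$ with $\min S>2m$. By additivity we may assume that $S$ lies in one residue class modulo $2m$. Applying the last observation twice, we find $0<j<j'<2m$ such that $k$ is non-zero on the pairwise disjoint sets $S$, $S-j$ and $S-j'$. This is impossible. Hence $\theta(S)=\theta(S-1)/3$ whenever $\min S>2m$, and so $|\theta(S+n)|\leq3^{2m-n}$ for all $S$ and all $n\geq2m$. Therefore $\chi\to1$ uniformly on $3^{-n}K$ as $n\to\infty$, and then also on $3^{-n}(K+K)=[0,2\cdot3^{-n}]$. So $\chi$ is continuous.
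\end{proof}

The last two remarks show that item 3 of Theorem \ref{thm:B} cannot be simplified.

\begin{remark}
The quadratic alternative is needed. Let $f_1,f_2:\R\to\Q$ be two different coordinate functionals of a Hamel basis, put $V_j=\ker f_j$, and let $E=(V_1\cup V_2)\cap(0,\infty)$. The discontinuous quadratic function $f_1f_2$ vanishes on $E$, so $\kappa_{\rm all}(E)=0$. On the other hand, let $\chi$ be a character for which the $\limsup$ in \eqref{eq:klb} is less than $2$. The proof of Lemma \ref{le:char}, applied to $V_j$, shows that $\chi$ is continuous on $V_j$, so $\chi=e_{\xi_j}$ there. Since $V_1\cap V_2$ is dense and $V_1+V_2=\R$, we get $\xi_1=\xi_2$ and $\chi=e_{\xi_1}$. Thus $\kappa_{\rm lb}(E)=2$.
\end{remark}

\begin{remark}\label{rem:local}
The restriction $|t|\leq\delta$ is needed as well. Let $f:\R\to\R$ be additive and non-zero with $f(1)=0$, and consider the discontinuous cosine family
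\[
C(t)=\cos\big(2\pi tI+f(t)N\big)=\cos(2\pi t)I-f(t)\sin(2\pi t)N .
\]
For $x\in\R$ and $n\in\Z$ we have $C(x+p)\to I$ as $p\to n-x$ through $\Q$. Suppose that $q$ is quadratic, with form $b$, and that $\min\{|q|,2\}\leq\|C-I\|$ on $\R$. Then the polynomial $y\mapsto q(x)+2y\,b(x,1)+y^2q(1)$ vanishes on $\Z-x$, so $q(x)=0$ for every $x$. Suppose next that $1-\Re\chi\leq\|C-I\|$ on $\R$. Taking $x=n=0$ shows that $\chi$ agrees with some $e_\xi$ on $\Q$. Taking $n=0$ and $x$ arbitrary then gives $\chi=e_\xi$.
\end{remark}

\section{A density law on $\R$}\label{sec:4}

So far the conclusion has been norm continuity. If the estimate holds on a sufficiently large part of the time axis, then the family is trivial. The following theorem contains both the $\sup$-law of \cite{SZ,Chojnacki,EsterleBounded} and the law at infinity of \cite{SZinfty}.

\begin{Theorem}\label{thm:density}
Let $C$ be a cosine family in a unital Banach algebra, and let $0\leq\theta<\pi$. Assume that $\|C(t)-I\|\leq1-\cos\theta$ on a measurable set $E\subset[0,\infty)$ with
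\begin{equation}\label{eq:dens}
\limsup_{T\to\infty}\frac{|E\cap[0,T]|}{T}>\frac{\theta}{\pi}.
\end{equation}
Then $C(t)=I$ for all $t\in\R$. The threshold $\theta/\pi$ cannot be lowered.
\end{Theorem}

\begin{proof}
By \eqref{eq:dens}, the set $E$ is unbounded and has positive measure. Theorem \ref{thm:main} gives $C(t)=F(-t^2A)$ with $A$ in the algebra. Let $-\zeta^2\in\sigma(A)$. Then $\cos(\zeta t)\in\sigma(C(t))$, and by \eqref{eq:mod},
\[
\cosh(t\Im\zeta)-\cos(t\Re\zeta)\leq1-\cos\theta\qquad\text{for all }t\in E .
\]
Since $E$ is unbounded, $\zeta$ is real. If $\zeta\neq0$, then $E$ is contained in the periodic set $\{t:\cos(\zeta t)\geq\cos\theta\}$, whose density is $\theta/\pi$. This contradicts \eqref{eq:dens}. Hence $\sigma(A)=\{0\}$, and Lemma \ref{le:inv} applies to $x=-t^2A$ for every $t\in E$. It gives $t^2\|A\|\leq\theta^2$ on the unbounded set $E$, so $A=0$.

For $C(t)=\cos(t)I$ with $\|I\|=1$, the estimate holds on a set of density exactly $\theta/\pi$. This shows that the threshold is sharp.
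\end{proof}

\begin{thebibliography}{99}

\bibitem{Arendt}
W.~Arendt, \emph{A $0$-$3/2$ law for cosine functions}, Ulmer Seminare \textbf{17} (2012), 349--350.

\bibitem{ABHN}
W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, Basel, 2011.

\bibitem{Chojnacki}
W.~Chojnacki, \emph{Around Schwenninger and Zwart's zero-two law for cosine families}, 2015; see also the account in \cite{EsterleShort}.

\bibitem{EsterleGroups}
J.~Esterle, \emph{Zero-$\sqrt3$ and zero-$2$ laws for representations of locally compact abelian groups}, Izv. Nats. Akad. Nauk Armenii Mat. \textbf{38} (2003).

\bibitem{EsterleShort}
J.~Esterle, \emph{A short proof of the zero-two law for cosine functions}, Arch. Math. \textbf{105} (2015); arXiv:1505.06065.

\bibitem{EsterleBounded}
J.~Esterle, \emph{Bounded cosine functions close to continuous scalar bounded cosine functions}, Integral Equations Operator Theory \textbf{85} (2016); arXiv:1502.00150.

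\bibitem{Fackler}
S.~Fackler, \emph{Regularity of semigroups via the asymptotic behaviour at zero}, Semigroup Forum \textbf{87} (2013); arXiv:1203.5498.

\bibitem{Glicksberg}
I.~Glicksberg, \emph{Uniform boundedness for groups}, Canad. J. Math. \textbf{14} (1962), 269--276.

\bibitem{Kannappan}
Pl.~Kannappan, \emph{The functional equation $f(xy)+f(xy^{-1})=2f(x)f(y)$ for groups}, Proc. Amer. Math. Soc. \textbf{19} (1968), 69--74.

\bibitem{LPS}
K.~Latrach, J.-M.~Paoli and P.~Simonnet, \emph{A spectral characterization of the uniform continuity of strongly continuous groups}, Arch. Math. \textbf{90} (2008).

\bibitem{SZ}
F.~L.~Schwenninger and H.~Zwart, \emph{Zero-two law for cosine families}, J. Evol. Equ. \textbf{15} (2015); arXiv:1402.1304.

\bibitem{SZinfty}
F.~L.~Schwenninger and H.~Zwart, \emph{A $0$-$2$ law for cosine families with $\limsup$ to $\infty$}, arXiv:1504.02355.

\bibitem{Tomasi}
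J.-C.~Tomasi, \emph{Haar measure and continuous representations of locally compact abelian groups}, Studia Math. \textbf{206} (2011).

\end{thebibliography}

\end{document}
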